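\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the continuity of the Green function]{A short proof of the continuity of the Green function in meromorphic families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favre and Gauthier on the degeneration of the Green function along a marked point. It rests on the Schwarz lemma and Lagrange interpolation, and is the same over Archimedean and non-Archimedean fields.
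\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this note is to give an elementary proof of a theorem of Favre and Gauthier~\cite{FG} on degenerating families of polynomials. This theorem shows that the metric attached to a marked point on an affine curve stays continuous at infinity, as required in applications of arithmetic equidistribution.

\medskip

Throughout, $k$ is an algebraically closed field of any characteristic, complete for an absolute value which may be Archimedean or not. Put $\D=\{t\in k,\ |t|<1\}$ and $\D^*=\D\setminus\{0\}$. We take the absolute value to be non-trivial, since otherwise $\D^*$ is empty. The Green function of a polynomial $P\in k[z]$ of degree $d\ge2$ is
\[
g_P(z)=\lim_{n\to\infty}d^{-n}\log\max\{1,|P^n(z)|\}.
\]
It satisfies $g_P\circ P=d\,g_P$, and $g_{\phi^{-1}\circ P\circ\phi}=g_P\circ\phi$ for every invertible affine map $\phi$.

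Let $\cO(\D)$ be the ring of power series converging on $\D$, and let $\cM=\cO(\D)[t^{-1}]$, which is a subring of $k((t))$. A \emph{meromorphic family of degree $d$} is a polynomial
\[
P_t(z)=c_d(t)z^d+\dots+c_0(t),\qquad c_i\in\cM,
\]
such that $c_d$ has no zero in $\D^*$.

\begin{mainthm}[Favre--Gauthier]
Let $P_t$ be a meromorphic family of degree $d\ge2$, and let $a\in\cM$. For some rational number $\alpha\ge0$, the function
\[
h(t)=g_{P_t}(a(t))-\alpha\log|t|^{-1}
\]
has a continuous extension to $\D$, and at least one of the following holds:
\begin{enumerate}
\item $\alpha=0$, and there is a change of coordinates $\phi_t(z)=t^qz+b(t)$, with $q\in\Z$ and $b\in\cM$, such that $Q_t=\phi_t^{-1}\circ P_t\circ\phi_t$ has coefficients in $\cO(\D)$, $\deg Q_0=d$, and $\phi_t^{-1}(a(t))$ belongs to $\cO(\D)$;
\item $\alpha>0$, and $h$ is harmonic near $0$;
\item $\alpha=0$ and $h(0)=0$.
\end{enumerate}
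\end{mainthm}

The weaker estimate $h(t)=o(\log|t|^{-1})$ is due to DeMarco~\cite[\S3]{D}, and related results on heights were obtained by Ingram~\cite{I}. Ghioca and Ye~\cite[\S3.1]{GY} proved continuity for the critical points of cubic polynomials. For rational maps, DeMarco and Okuyama~\cite{DO} showed that continuity can fail.

The difficult case is the one where the orbit of $a$ is bounded in $k((t))$. Favre and Gauthier first show, by studying the tree of closed balls, that such an orbit either enters a periodic ball or has compact closure; see also Trucco~\cite{T}. They then treat each alternative by its own induction on a sequence of shrinking disks, the second one following~\cite{GY}. We know of no other proof; compare the account in~\cite[\S1]{DM}. The argument below needs no classification of orbits, no compactness, no induction on disks and no subharmonic functions.

\begin{center}
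$\diamond$
\end{center}

To describe the argument, suppose that $P_t$ is monic and write $u_n(t)=P_t^n(a(t))$. We start from the estimate
\[
\bigl|\,e^{g_{P_t}(z)}-|z|\,\bigr|\le|t|^{-C},
\]
proved in \S\ref{sec:estimates}. It settles at once the case of an unbounded orbit (\S\ref{sec:unbounded}).

For a bounded orbit we ask whether, for infinitely many $n$, the difference $u_n-u_m$ vanishes at $t=0$ for some $m<n$. If it does, we apply the Schwarz lemma to this difference and find that $g_{P_t}(a(t))$ tends to $0$ (\S\ref{sec:returns}). If it does not, Lagrange interpolation at points of the orbit shows that the family is analytic in suitable coordinates (\S\ref{sec:separated}).

What makes the proof short is that the error in the above estimate is additive. The logarithmic estimate used in~\cite{FG} loses a \emph{factor} $|t|^{-C}$. To compensate, one must approximate the orbit to an order larger than $C$, and this is what compactness provides. With an additive error, any positive order of vanishing is enough.

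Several ingredients have precedents. Lemma~\ref{lem:green} is a form of the classical estimate for the B\"ottcher coordinate, and \S\ref{sec:unbounded} is the usual argument, as in~\cite{FG,GY}. The idea of subtracting an approximation of $u_n$ and applying the Schwarz lemma on a very small disk is due to Ghioca and Ye. Proposition~\ref{prop:separated} is close to a lemma of Benedetto~\cite[Lemma~4.3]{B}: a non-Archimedean polynomial without potential good reduction has its filled Julia set covered by at most $d^2$ open disks of radius $|c_d|^{-1/(d-1)}$. This radius is the transfinite diameter computed by Baker and Hsia~\cite{BH}. Our interpolation argument is of a kind familiar from the theory of the transfinite diameter, and it produces the conjugacy without extending $k((t))$. None of these results is assumed below.

\section{Two basic estimates}\label{sec:estimates}

\subsection{The Green function up to an additive error}

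\begin{lemma}\label{lem:green}
Let $P(z)=c\prod_{i=1}^d(z-\zeta_i)\in k[z]$ have degree $d\ge2$, and put $\gamma=|c|^{1/(d-1)}$. If $R\ge2$ and $R\ge\gamma|\zeta_i|$ for all $i$, then
\[
\bigl|\,e^{g_P(z)}-\gamma|z|\,\bigr|\le2R\quad\text{for all }z\in k.
\]
\end{lemma}

\begin{proof}
Put $x_n=\gamma|P^n(z)|$, so that $e^{g_P(z)}=\lim\max\{1,x_n\}^{1/d^n}$, and write $x_+=\max\{x,0\}$. Since $\gamma|c|=\gamma^d$, we have $x_{n+1}=\prod_i\gamma|P^n(z)-\zeta_i|$, hence
\[
(x_n-R)_+^d\le x_{n+1}\le(x_n+R)^d.
\]
Now $(y+R)^d\ge y^d+2R$ for all $y\ge0$. Taking $y=x_n+R$, and $y=x_n-2R$ when $x_n\ge2R$, we get
\[
x_{n+1}+2R\le(x_n+2R)^d\quad\text{and}\quad(x_{n+1}-2R)_+\ge(x_n-2R)_+^d.
\]
Therefore $(x_0-2R)_+^{d^n}\le\max\{1,x_n\}\le(x_0+2R)^{d^n}$. Take $d^n$-th roots and let $n\to\infty$.
\end{proof}

The roots of $P=\sum c_jz^j$ obey Cauchy's bound $|\zeta_i|\le1+\max_j|c_j/c_d|$, so $R$ can be chosen locally uniformly in $P$. Applied at the point $P^n(z)$, the lemma gives $|g_P(z)-d^{-n}\log\max\{1,x_n\}|\le2R/d^n$. This recovers the standard fact that $g_P(z)$ is continuous in $(P,z)$ for polynomials of degree $d$.

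\smallskip

From now on $P_t$ and $a$ are as in the Main Theorem. In particular $h$ is continuous on $\D^*$ for any $\alpha$, and only the origin needs attention. We write $\sP\in\cM[z]$ for the polynomial defined by the family, and set
\[
u_n=\sP^n(a)\in\cM,\qquad E(t)=e^{g_{P_t}(a(t))}\ge1,\qquad\gamma(t)=|c_d(t)|^{1/(d-1)}.
\]
The $c_j$ are meromorphic at $0$. By Cauchy's bound, there are therefore $r_0\in(0,1)$ and an integer $C\ge1$ such that Lemma~\ref{lem:green} applies to $P_t$ with $2R=|t|^{-C}$ whenever $0<|t|\le r_0$. Taking $z=u_n(t)$, we obtain
\begin{equation}\label{eq:main}
\bigl|\,E(t)^{d^n}-\gamma(t)|u_n(t)|\,\bigr|\le|t|^{-C}\qquad(n\ge0,\ 0<|t|\le r_0).
\end{equation}

\subsection{The Schwarz lemma}

Let $\ord$ be the order of vanishing at $t=0$. Put $\eps=1/(d-1)$ and $\omega=\eps\ord(c_d)$, and for $f\in\cM$ define
\[
\nu(f)=\ord(f)+\omega\ \in\ \eps\Z\cup\{+\infty\}.
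\]
If $f\ne0$, then $\gamma(t)|f(t)|/|t|^{\nu(f)}$ has a finite positive limit as $t\to0$. For a monic family one simply has $\gamma=1$ and $\nu=\ord$.

All radii below are taken in $|k^*|\cap(0,1)$, which is dense in $(0,1)$. We use two textbook facts about a function $F\in\cO(\D)$. First, $\sup_{|t|\le\rho}|F|=\sup_{|t|=\rho}|F|<\infty$. Second, if $F$ has no zero in $\{|t|\le\rho\}$, then $\log|F|$ is harmonic there, and is even constant when $k$ is non-Archimedean.

Applying the first fact to $F=t^{-(d-1)\nu(f)}c_df^{d-1}$ gives the Schwarz lemma in the following form, which is trivial for $f=0$. If $\nu(f)\ge\lambda$, then
\begin{equation}\label{eq:schwarz}
\gamma(t)|f(t)|\le\Bigl(\frac{|t|}{\rho}\Bigr)^{\lambda}\sup_{|s|=\rho}\gamma(s)|f(s)|\qquad(0<|t|\le\rho).
\end{equation}

\section{The orbit of $a$ is unbounded}\label{sec:unbounded}

\begin{proposition}\label{prop:unbounded}
Suppose that $\nu(u_m)<-C$ for some $m$. Then the Main Theorem holds with $\alpha=-\nu(u_m)/d^m$, and we are in Case~(2).
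\end{proposition}

\begin{proof}
Choose $r\le r_0$ such that $\gamma|u_m|\ge3|t|^{-C}$ for $0<|t|\le r$. On this punctured disk, \eqref{eq:main} gives $E^{d^n}\ge E^{d^m}\ge2|t|^{-C}$ for all $n\ge m$, and then
\[
\tfrac12E^{d^n}\le\gamma|u_n|\le\tfrac32E^{d^n}.
\]
So $u_n$ does not vanish there, and the function $h_n=d^{-n}\log(\gamma|u_n|)-\alpha\log|t|^{-1}$ satisfies $|h_n-h|\le d^{-n}\log2$.

By the choice of $\alpha$, the function $h_m$ is bounded near $0$. Hence so is every $h_n$ with $n\ge m$, which means that $\nu(u_n)=-d^n\alpha$. Thus $F_n=t^{(d-1)d^n\alpha}c_du_n^{d-1}$ is analytic and has no zero in the full disk $\{|t|\le r\}$, and $h_n=\eps d^{-n}\log|F_n|$ is harmonic on that disk. The sequence $(h_n)$ is uniformly Cauchy off the origin, hence also at the origin. Its limit is a harmonic extension of $h$.
\end{proof}

\section{The orbit of $a$ is bounded and returns infinitely often}\label{sec:returns}

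Call $n$ a \emph{return time} if $\nu(u_n-u_m)>0$ for some $m<n$. In that case $\nu(u_n-u_m)\ge\eps$.

\begin{proposition}\label{prop:returns}
Suppose that $\nu(u_n)\ge-C$ for all $n$, and that there are infinitely many return times. Then $g_{P_t}(a(t))\to0$ as $t\to0$, so that we are in Case~(3).
\end{proposition}

\begin{proof}
For $\rho\le r_0$ put $M(\rho)=\sup_{|t|=\rho}E(t)\ge1$. This is finite by \eqref{eq:main} with $n=0$, and \eqref{eq:main} also gives
\begin{equation}\label{eq:circle}
\sup_{|s|=\rho}\gamma(s)|u_n(s)|\le2\rho^{-C}M(\rho)^{d^n}.
\end{equation}
By \eqref{eq:main}, \eqref{eq:circle} and \eqref{eq:schwarz} with $\lambda=-C$, we have $E(t)^{d^n}\le3|t|^{-C}M(\rho)^{d^n}$ for $0<|t|\le\rho$. Taking $d^n$-th roots and letting $n\to\infty$ yields $E(t)\le M(\rho)$. So $M(\rho)$ decreases to a limit $L\ge1$ as $\rho\to0$, and we must show that $L=1$.

Let $n$ be a return time, and pick $m<n$ with $\nu(u_n-u_m)\ge\eps$. We use \eqref{eq:main} for $n$ and for $m$, and then \eqref{eq:circle} and \eqref{eq:schwarz} with $\lambda=\eps$. For $0<|t|\le\rho$ this gives
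\begin{align*}
E(t)^{d^n}&\le\gamma(t)|u_n(t)-u_m(t)|+E(t)^{d^m}+2|t|^{-C}\\
&\le4\rho^{-C-\eps}\,|t|^{\eps}M(\rho)^{d^n}+M(\rho)^{d^{n-1}}+2|t|^{-C}.
\end{align*}
Fix $\theta\in|k^*|\cap(0,1)$. For $n$ large we have $\theta^{d^n}\le\rho$, and we may take the supremum over the circle $|t|=\theta^{d^n}$. Since $M(\theta^{d^n})\ge L$, we get
\[
L^{d^n}\le4\rho^{-C-\eps}\bigl(\theta^{\eps}M(\rho)\bigr)^{d^n}+\bigl(M(\rho)^{1/d}\bigr)^{d^n}+2\bigl(\theta^{-C}\bigr)^{d^n}.
\]
Take $d^n$-th roots, let $n\to\infty$ along the return times, and then let $\rho\to0$. The result is
\[
L\le\max\bigl\{\theta^{\eps}L,\ L^{1/d},\ \theta^{-C}\bigr\}.
\]
If $L>1$, all three terms on the right are smaller than $L$ when $\theta$ is close to $1$. Hence $L=1$.
\end{proof}

\section{The orbit of $a$ is bounded and eventually separated}\label{sec:separated}

\begin{proposition}\label{prop:separated}
Suppose that $\nu(u_n)\ge-C$ for all $n$, and that there are only finitely many return times. Then we are in Case~(1).
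\end{proposition}

\begin{proof}
Fix $n_0$ larger than every return time, so that
\begin{equation}\label{eq:separated}
\nu(u_i-u_j)\le0\quad\text{for all distinct }i,j\ge n_0.
\end{equation}
In particular these $u_i$ are distinct elements of $k((t))$. We apply Lagrange's formula
\[
F(z)=\sum_iF(x_i)\prod_{j\ne i}\frac{z-x_j}{x_i-x_j}
\]
twice. It holds for a polynomial $F$ and any $\deg F+1$ distinct points $x_i$.

\medskip

\noindent\textbf{Step 1}: for some $p\ge n_0$, one has $\nu(u_i-u_j)=0$ for all distinct $i,j$ in $\{p,\dots,p+d+1\}$.

\smallskip

Choose $N$ such that $D=d^N\ge(d+2)((d-1)C+1)$, and put $J=\{n_0,\dots,n_0+D\}$. Interpolate $\sP^N$ at the points $u_i$ with $i\in J$, and compare the coefficients of $z^D$:
\[
c_d^{(D-1)/(d-1)}=\sum_{i\in J}\frac{u_{i+N}}{\prod_{j\in J\setminus\{i\}}(u_i-u_j)}.
\]
The left-hand side has order $(D-1)\omega$. The $i$-th term on the right has order $(D-1)\omega+\nu(u_{i+N})-\sum_{j\ne i}\nu(u_i-u_j)$. Some term has order at most that of the sum, so for some $i\in J$ we have
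\[
\sum_{j\in J\setminus\{i\}}\nu(u_i-u_j)\ge\nu(u_{i+N})\ge-C.
\]
By \eqref{eq:separated}, each summand is either $0$ or at most $-\eps$. Hence at most $(d-1)C$ of them are negative. But $J$ contains $(d-1)C+1$ disjoint blocks of $d+2$ consecutive integers, so on one of these blocks $\nu(u_j-u_i)\ge0$ for all $j$. Any two indices $j\ne j'$ of that block satisfy $\nu(u_j-u_{j'})\ge0$ by the ultrametric inequality, and equality holds by \eqref{eq:separated}.

\medskip

\noindent\textbf{Step 2}: the change of coordinates.

\smallskip

By Step 1, $\omega=-\ord(u_{p+1}-u_p)$ is an integer. Put
\[
\phi(z)=t^{-\omega}z+u_p,\qquad\sQ=\phi^{-1}\circ\sP\circ\phi\in\cM[z],\qquad w_j=\phi^{-1}(u_j)\in\cM.
\]
Then $\sQ(w_j)=w_{j+1}$, $w_p=0$, and $\ord(w_i-w_j)=\nu(u_i-u_j)$. So $w_p,\dots,w_{p+d+1}$ lie in $k[[t]]$, and their pairwise differences are units of $k[[t]]$. Interpolating $\sQ$ at $w_p,\dots,w_{p+d}$ shows that its coefficients lie in $k[[t]]$, hence in $\cM\cap k[[t]]=\cO(\D)$. Its leading coefficient $t^{-(d-1)\omega}c_d$ has order $0$. Thus $\sQ$ defines an analytic family $Q_t$, of degree $d$ for every $t\in\D$.

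Such a polynomial $\sQ$ sends an element with a pole at $0$ to another element with a pole. Since $\sQ^p(w_0)=0$, the function $w_0=\phi^{-1}(a)$ has no pole. Finally $g_{P_t}(a(t))=g_{Q_t}(w_0(t))$ on $\D^*$, and the right-hand side is continuous on all of $\D$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The hypotheses of Propositions~\ref{prop:unbounded}, \ref{prop:returns} and~\ref{prop:separated} cover all possibilities.
\end{proof}

\begin{remark}
The proof gives $\alpha=\lim d^{-n}\max\{0,-\ord(u_n)\}$. Indeed $\nu(u_n)=-d^n\alpha$ for large $n$ in \S\ref{sec:unbounded}, and $\nu(u_n)\ge-C$ in the two other cases. So $\alpha$ is the value at $a$ of the $t$-adic Green function of $\sP$, as needed for the application to heights in~\cite{FG}.
\end{remark}

\begin{remark}
When $k$ is non-Archimedean, the theorem also holds on the Berkovich disk. The function $h$ is continuous on the punctured Berkovich disk, in which the $k$-points are dense. A bound $|h-h(0)|\le\eta$ at the $k$-points of $\{0<|t|<r\}$ therefore holds at all of its points.
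\end{remark}

\begin{thebibliography}{DM}

\bibitem[B]{B}
R.~L. Benedetto.
Heights and preperiodic points of polynomials over function fields.
\emph{Int. Math. Res. Not.}, 2005(62):3855--3866. arXiv:math/0510444.

\bibitem[BH]{BH}
M.~Baker and L.-C. Hsia.
Canonical heights, transfinite diameters, and polynomial dynamics.
\emph{J. Reine Angew. Math.}, 585:61--92, 2005.

\bibitem[D]{D}
L.~DeMarco.
Bifurcations, intersections, and heights.
\emph{Algebra Number Theory}, 10(5):1031--1056, 2016.

\bibitem[DM]{DM}
L.~DeMarco and N.~M. Mavraki.
Variation of canonical height for Fatou points on $\mathbb{P}^1$.
arXiv:2107.05982.

\bibitem[DO]{DO}
L.~DeMarco and Y.~Okuyama.
Discontinuity of a degenerating escape rate.
\emph{Conform. Geom. Dyn.}, 22:33--44, 2018.

\bibitem[FG]{FG}
C.~Favre and T.~Gauthier.
Continuity of the Green function in meromorphic families of polynomials.
\emph{Algebra Number Theory}, 12(6):1471--1487, 2018. arXiv:1706.04676.

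\bibitem[GY]{GY}
D.~Ghioca and H.~Ye.
A dynamical variant of the Andr\'e--Oort conjecture.
\emph{Int. Math. Res. Not.}, 2018(8):2447--2480. Section numbers refer to arXiv:1603.05303.

\bibitem[I]{I}
P.~Ingram.
Variation of the canonical height for a family of polynomials.
\emph{J. Reine Angew. Math.}, 685:73--97, 2013.

\bibitem[T]{T}
E.~Trucco.
Wandering Fatou components and algebraic Julia sets.
\emph{Bull. Soc. Math. France}, 142(3):411--464, 2014.

\end{thebibliography}

\end{document}
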